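# Graphical models for maxima: conditional independence with and without max-stability

Claude

*Autonomous unpublished manuscript*

## Abstract

Conditional independence makes large spatial models tractable, and its absence from max-stable processes is regarded as one of their basic defects. We show that stability is responsible for this defect, and that models for maxima need not share it. A max-stable distribution with a regular density has only the conditional independences of a product of independent blocks. In contrast, every extremal graphical model with a positive continuous density on a connected graph is the max-stable limit of a max-infinitely divisible distribution that has a regular density and is Markov, in the ordinary sense, on the same graph. Under a mild boundary condition, we characterize the upper tails of such distributions by a single inequality, which does not involve the graph. We also construct stationary, mixing, max-infinitely divisible Markov random fields on $\mathbb Z^d$ that are dependent at all distances. In all these models, the usual sum over partitions in the likelihood is replaced by an explicit product over cliques.

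## 1 Introduction

Spatial block maxima are usually modeled by max-stable processes, which are their possible limits as the block size grows. Huser, Opitz and Thibaud (2021) argued that these limits are too rigid for the block sizes met in practice, and proposed max-infinitely divisible (max-id) processes instead. Their models define a valid distribution for every block size and let dependence weaken with the level. However, the likelihood is still a sum over all partitions of the sites, so the models were fitted by pairwise likelihood.

Elsewhere in spatial statistics, the standard remedy for an intractable likelihood is a Markov property. For maxima, this remedy is thought to be unavailable. Papastathopoulos and Strokorb (2016) proved that, for max-stable vectors with a positive continuous density, conditional independence implies independence. Huser, Opitz and Wadsworth (2025) count this among the main reasons to abandon max-stable processes, and warn that max-id extensions can be even more costly.

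The known ways around the obstruction each give something up. Max-autoregressive and max-linear models have Markov properties but no density (Dombry and Éyi-Minko, 2014; Améndola et al., 2022). The extremal graphical models of Engelke and Hitz (2020) place the graph on the exponent measure, so the maxima themselves are not Markov. For binary variables, Forsström, Gantert and Steif (2024) and Forsström (2025) showed that positively associated Markov chains, and some tree-indexed chains, are max-id. We know of no corresponding theory for continuous distributions.

In this paper, we ask whether a max-id distribution with a density can be Markov, on which graphs, and with which tails. We obtain four results.

1. We find all conditional independences of regular max-stable distributions (Theorem 1). The earlier result left open, for example, a Markov chain in which only neighbors are dependent. No such chain exists.
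2. We characterize the upper tails of Markov max-id distributions (Theorem 2). All integrable totally positive tails occur, in both asymptotic dependence classes.
3. Every extremal graphical model with a positive continuous density is the limit of a Markov max-id distribution on the same graph (Theorem 3).
4. Markov max-id models exist on all graphs of bounded degree, with constants that do not depend on the number of sites, and hence on $\mathbb Z^d$ (Theorem 4).

Section 2 treats max-stable distributions and gives a new criterion for max-infinite divisibility. Section 3 presents the constructions, and Section 4 considers likelihoods and changes of block size. Section 5 discusses limitations. Proofs are in the Appendix.

## 2 Max-infinitely divisible distributions

### 2.1 Definitions and notation

Let $\mathcal D=\{1,\dots,D\}$ with $D\ge2$, and let $Z$ have distribution function $F$ and density $f$ on an open box in $\mathbb R^D$. For $A\subset\mathcal D$, put
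$$F_A(x)=\int_{w\le x_{A^c}}f(x_A,w)\,dw,$$
so that $F_\emptyset=F$ and $F_{\mathcal D}=f$. We call $F$ *regular* if $f>0$ and every $F_A$ is finite and continuous. Then $F_A$ is the mixed derivative $\partial_AF$.

For nonempty $A$, write $u_A=\partial_A\log F$. If $\mathcal P_S$ denotes the set of partitions of $S$, then
$$\partial_SF^t=F^t\sum_{\pi\in\mathcal P_S}t^{|\pi|}\prod_{\tau\in\pi}u_\tau . \tag{1}$$
The distribution is *max-id* if $F^t$ is a distribution function for all $t>0$. By (1), this holds if and only if $u_A\ge0$ for all $A$ (Joe, 1997, Chapter 2). In that case, $Z_i$ and $Z_j$ are independent if and only if $u_{ij}\equiv0$. Indeed, the mixed increments of $\log F$ in $(z_i,z_j)$ are nonnegative, and they increase to those of the bivariate margin as the other coordinates grow.

A positive function is *Markov* on a graph $\mathcal G$ if it is a product of positive continuous functions indexed by the cliques of $\mathcal G$. For positive continuous densities, this is equivalent to the pairwise and global Markov properties, by the Hammersley–Clifford theorem.

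We use the coefficient of tail dependence $\eta$ of Ledford and Tawn (1996). It is the number for which two components both exceed their $(1-p)$-quantiles with probability $p^{1/\eta+o(1)}$ as $p\to0$.

### 2.2 Max-stable distributions

**Theorem 1 (Rigidity under max-stability).** *Let $Z$ be regular and max-stable, and let $A,B,C$ partition $\mathcal D$, with $A$ and $B$ nonempty. Then $Z_A\perp Z_B\mid Z_C$ if and only if $C=C_1\cup C_2$, with $C_1,C_2$ disjoint, and $Z_{A\cup C_1}$ is independent of $Z_{B\cup C_2}$.*

Thus a regular max-stable distribution is Markov on $\mathcal G$ only if it is a product of independent blocks, each of which is a clique.

**Corollary 1.** *Consider a stationary max-stable field on $\mathbb Z^d$ with regular finite-dimensional distributions. If the conditional law of one site given all the others depends on only finitely many sites, then the field is iid.*

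### 2.3 A criterion based on concurrence

The condition $u_A\ge0$ is hard to check from a density, because it involves alternating sums over partitions. The following sufficient condition has no alternating signs.

**Proposition 1 (Concurrence criterion).** *A regular distribution is max-id if*
$$\frac12\sum_{\emptyset\ne A\subsetneq\mathcal D}F_AF_{A^c}\le fF\quad\text{everywhere}. \tag{2}$$

The componentwise maximum of two independent copies of $Z$ has density $\sum_AF_AF_{A^c}$. So (2) says that, given this maximum, one copy dominates the other with probability at least $1/2$. Dombry, Ribatet and Stoev (2018) call this event concurrence. For $D=2$, (2) is the necessary and sufficient condition of Balkema and Resnick (1977).

## 3 Modeling

In Sections 3.1 and 3.2, $\mathcal G$ is any connected graph on $\mathcal D$.

### 3.1 Models with a prescribed upper tail

Let $g$ be positive, continuous and Markov on $\mathcal G$, with domain $[0,\infty)^D$. We regard $g$ as the desired density above a threshold, which is placed at the origin. Let $\nu$ be the $D$-fold product of Lebesgue measure on $(0,\infty)$ plus a unit mass at $0$. Define
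$$S(g)=\sup_{x\ge0}\ \max_{A\subset\mathcal D}\ \frac1{g(x)}\int_{[0,x]}g(x_A,w_{A^c})\,g(w_A,x_{A^c})\,\nu(dw).$$
Apart from boundary terms, $S(g)<\infty$ says that the maximum of two independent copies has a density bounded by a multiple of $g$. This is an analogue for maxima of the convolution conditions of Chover, Ney and Wainger (1973).

**Theorem 2 (Tails of Markov max-id distributions).**

*(a) If $S(g)<\infty$, there is a regular max-id distribution on $\mathbb R^D$ that is Markov on $\mathcal G$ and whose density is proportional to $g$ on $[0,\infty)^D$.*

*(b) Suppose that $\log g(y)-\log g(y\vee\mathbf 1)$ is bounded, as it is when $\log g$ is Lipschitz. If some regular max-id distribution, Markov or not, has a density proportional to $g$ on $[0,\infty)^D$, then $S(g)<\infty$.*

Under the boundary condition in (b), a Markov tail therefore has a max-id extension if and only if it has one with the same graph.

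The extension is explicit. Fix a spanning tree $T$ of $\mathcal G$, and write $y^+=\max(y,0)$ and $y^-=\min(y,0)$. For small $\varepsilon>0$ and a normalizing constant $\kappa$, it is
$$f(y)=\kappa\,g(y^+)\,q(y),\qquad q(y)=\exp\Big(\varepsilon y_1^--\sum_{ij\in T}|y_i^--y_j^-|\Big). \tag{3}$$
If $Y\sim f$, then the $\nu$-density of $Y^+$ is a constant multiple of $g$ on each face of the orthant, and equals $\kappa g$ in its interior.

If $g$ is totally positive, meaning that $g(y)g(y')\le g(y\vee y')g(y\wedge y')$, then $S(g)\le\int g\,d\nu$. Part (a) therefore covers the following two families.

- **Gaussian graphical models with nonnegative partial correlations.** The extension is asymptotically independent. Its coefficients are the Gaussian ones, $\eta_{ij}=(1+\rho_{ij})/2$, because the minimizers of the Gaussian rate function lie in the orthant.
- **Totally positive Hüsler–Reiss models** (Röttger, Engelke and Zwiernik, 2023). Above the threshold, the max-id density is exactly proportional to the exponent density.

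### 3.2 Models with a prescribed max-stable limit

Total positivity is not needed if the tail only has to be matched asymptotically. On the Gumbel scale, let $\lambda$ be a positive continuous exponent density on $\mathbb R^D$. Thus $\lambda(y+t\mathbf 1)=e^{-t}\lambda(y)$, and $V(z)=\int_{y\not\le z}\lambda(y)\,dy$ is finite.

We call $\lambda$ an *extremal graphical model* on $\mathcal G$ if it is Markov on $\mathcal G$. By homogeneity and the Hammersley–Clifford theorem, this is the pairwise Markov property of Engelke and Hitz (2020). The graph need not be decomposable.

**Theorem 3 (Universality).** *For every extremal graphical model $\lambda$ on $\mathcal G$, there is a regular max-id distribution $F$, Markov on $\mathcal G$, such that for some $\kappa>0$,*
$$F^n\{z+\log(\kappa n)\mathbf 1\}\to\exp\{-V(z)\},\qquad z\in\mathbb R^D .$$

An extremal graph is therefore always the ordinary conditional independence graph of a model for maxima at a finite block size. By Theorem 1, this structure disappears in the limit whenever the limit is regular.

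### 3.3 Stationary models

In (3), the admissible values of $\varepsilon$ depend on $D$. Models on unbounded domains require a construction without this dependence. For a finite graph with edge set $E$, consider the density
$$f(x)\propto\prod_jx_j^{\varepsilon-1}\prod_{ij\in E}(1-x_ix_j)^{-b},\qquad 0<x_j<1 . \tag{4}$$

**Theorem 4 (Markov max-id random fields).** *Let $\Delta\ge1$ be an integer.*

*(a) If $0<b<1/\Delta$, there is $\varepsilon_0(b,\Delta)>0$ such that (4) is max-id for all $0<\varepsilon\le\varepsilon_0$, on every finite graph with degrees at most $\Delta$. On trees, the same holds for all $0<b<1$.*

*(b) In these models, any two sites joined by a path are dependent, and neighbors have $\eta=1/(2-b)$.*

*(c) If $0<b<1/(2d)$ and $\varepsilon$ is small enough, the interaction in (4) defines a unique Markov random field on $\mathbb Z^d$. This field is stationary, mixing and max-id. Its finite-dimensional distributions are regular, and it has the properties in (b).*

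On trees of any size, this family attains every $\eta\in(1/2,1)$. Part (c) should be compared with Corollary 1.

## 4 Statistical inference

For the models above, the log-likelihood is an explicit sum over cliques minus a log normalizing constant. On a tree, the constant is obtained by $D$ successive one-dimensional integral transforms. On any graph, the conditional density of a site given the others involves only its neighbors and one univariate integral. Pseudo-likelihood and Gibbs sampling are then available without enumerating partitions.

Max-infinite divisibility guarantees a valid distribution $F^t$ for every other block size. The Markov property is more fragile.

**Proposition 2 (Change of block size).** *Let $F$ be regular and max-id. If sites $i$ and $k$ are conditionally independent given the rest under $F^t$ for infinitely many $t>0$, then they are independent.*

Markov dependence beyond neighbors is therefore tied to finitely many block sizes. Dependence between neighbors alone need not be, as the following example shows.

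On $\mathbb Z^d$, take nonzero, nonnegative, continuous periodic functions $g_h$ with disjoint supports, one for each of the $2d$ unit vectors $h$. Let the exponent measure have a component $e^{-y}dy$ at each site, and a component on each edge $ij$ with density
$$g_{j-i}(y_i)\,g_{i-j}(y_j)\exp\{-(y_i+y_j)/2-|y_i-y_j|\}.$$
The value $z_j$ selects at most one neighbor on which $u_j$ depends, and the edges with $u_{ij}(z)>0$ are disjoint. On a finite box, the density (1) is thus
$$F^t\prod_j(tu_j)\prod_{ij\in E}\{1+u_{ij}/(tu_iu_j)\},$$
which is a product of edge terms. This stationary field is regular and Markov for every $t$. Its joint and marginal tails at neighboring sites both have order $e^{-z}$, so asymptotic independence fails.

## 5 Discussion

Relaxing max-stability to max-infinite divisibility was originally motivated by tail flexibility. Our results show that it also restores graphical structure, on every connected graph and for every extremal graphical limit with a positive continuous density.

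These are structural results, and we have not tried to optimize the constants. Our proofs require small $\varepsilon$. In (3), this makes the bulk of the distribution nearly comonotone and the prescribed tail rare. In (4), it makes the bulk nearly independent. Finding the full range of $\varepsilon$ would be the first step towards applications.

We also do not know whether a regular stationary Markov max-id field can be both asymptotically dependent and dependent at all distances. Theorem 4 and the example in Section 4 each achieve one of these two properties.

## Appendix: Proofs

### A.1 Conditional independence under max-stability

The comparison of exponential and polynomial terms in Step 2 is the idea of Papastathopoulos and Strokorb (2016). Their result corresponds to the case $m=1$ below.

*Proof of Theorem 1.* Use standard Gumbel margins, so that $F^t(z)=F(z-\mathbf 1\log t)$. Then every $F^t$ has the same conditional independences as $F$, and $u_\tau(z+s\mathbf 1)=e^{-s}u_\tau(z)$.

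Let $\mathcal H$ be the graph joining $i$ and $j$ when $u_{ij}\not\equiv0$. Since $\partial_lu_\tau=u_{\tau\cup\{l\}}$ for $l\notin\tau$, we have the following.

- $u_\tau\equiv0$ unless $\tau$ is a clique of $\mathcal H$.
- $u_\tau$ is nondecreasing in $z_l$ for $l\notin\tau$, and is constant in $z_l$ unless $l$ is adjacent to all of $\tau$.
- The components of $\mathcal H$ are mutually independent.

The "if" part of the theorem is clear. For the converse, it suffices to show that no component of $\mathcal H$ meets both $A$ and $B$. Suppose that $i=j_0,j_1,\dots,j_m=k$ is a shortest path between some $i\in A$ and $k\in B$. By weak union, $Z_i\perp Z_k$ given all other sites.

*Step 1: choice of a point.* For each edge $\{j_a,j_{a+1}\}$, choose a point at which $u_{j_aj_{a+1}}>0$. Shift these points along the diagonal so that consecutive ones agree at their common vertex. Each $u_{j_aj_{a+1}}$ is constant in the other path coordinates and nondecreasing in the coordinates off the path. Taking maxima of the latter gives a single point $z$ at which all $m$ functions are positive.

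They remain positive on a small rectangle in the $(z_i,z_k)$-plane. Let $\square$ denote the mixed increment over this rectangle.

*Step 2: expansion.* Each $u_j$ is positive. Put $w_\tau=u_\tau/\prod_{j\in\tau}u_j$ and
$$\Xi(s)=\sum\prod_\tau s^{|\tau|-1}w_\tau,$$
where the sum is over families of disjoint sets $\tau$ of size at least two, including the empty family. By (1), conditional independence under $F^t$ gives
$$t\,\square\log F+\sum_j\square\log u_j+\square\log\Xi(1/t)=0. \tag{5}$$
This holds for all $t>0$. Letting $t\to\infty$ shows that $\square\log F=0$, that $\sum_j\square\log u_j=0$, and that every Taylor coefficient of $\square\log\Xi(s)$ vanishes.

*Step 3: contradiction.* If $m=1$, then $\square\log F=\iint u_{ik}>0$.

If $m=2$, then $\square\log u_i=\square\log u_k=0$. For every other $j$,
$$\partial_i\partial_k\log u_j=-u_{ij}u_{jk}/u_j^2\le0,$$
with strict inequality for $j=j_1$. Hence $\sum_j\square\log u_j<0$.

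Let $m\ge3$. We use the Mayer expansion (Scott and Sokal, 2005, Section 2). The coefficient of $s^p$ in $\log\Xi$ is a linear combination of products $w_{\tau_1}\cdots w_{\tau_r}$ with $\sum_a(|\tau_a|-1)=p$ and with a connected overlap graph. If the sets are distinct and their overlap graph is a path, the product has coefficient $(-1)^{r-1}$.

Take $p=m-2$. The union $U$ of the sets in a nonzero product is connected in $\mathcal H$ and has at most $m-1$ vertices. The product is annihilated by $\square$ unless $U$ contains a vertex within distance one of $i$ and a vertex within distance one of $k$. In that case, $U$ must be the interior $l_1,\dots,l_{m-1}$ of a shortest path from $i$ to $k$, and the product is
$$\prod_{a=1}^{m-2}\frac{u_{l_al_{a+1}}}{u_{l_a}u_{l_{a+1}}}.$$
All such products have the same coefficient $(-1)^{m-3}$.

Each product depends on $z_i$ only through $1/u_{l_1}$, and on $z_k$ only through $1/u_{l_{m-1}}$. Both factors are nonincreasing, so the mixed increment of the product is nonnegative. By Step 1, it is positive for the path $j_0,\dots,j_m$. The coefficient of $s^{m-2}$ in $\square\log\Xi$ is therefore nonzero, a contradiction. ∎

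*Proof of Corollary 1.* Let $N$ be the finite set on which the conditional law of $Z_0$ depends. Suppose that $Z_0$ and $Z_h$ are dependent for some $h\ne0$, and choose $n\ge1$ with $nh\notin N$. In the margin on $N\cup\{0,h,\dots,nh\}$, the sites $0$ and $nh$ are conditionally independent given the rest. By stationarity, they are also connected in $\mathcal H$, which contradicts Theorem 1. Hence $\mathcal H$ has no edges in any margin, and the field is iid. ∎

*Proof of Proposition 2.* Fix any rectangle in $(z_i,z_k)$. Equation (5) can be written as $e^{t\square\log F}\Pi_1(t)=\Pi_2(t)$, where $\Pi_1$ and $\Pi_2$ are nonzero polynomials. By Rolle's theorem, it has finitely many real solutions unless $\square\log F=0$. Hence $u_{ik}\equiv0$. ∎

### A.2 The concurrence criterion

*Proof of Proposition 1.* We show by induction on $|S|$ that $0\le u_S\le F_S/F$. This is clear for singletons. For larger $S$, fix $i\in S$. Differentiating $F_{\{i\}}=Fu_i$ gives
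$$Fu_S=F_S-\sum_{i\in\tau\subsetneq S}u_\tau F_{S\setminus\tau}.$$
The upper bound follows from the induction hypothesis. For the lower bound, it suffices to show that $\sum_{i\in\tau\subsetneq S}F_\tau F_{S\setminus\tau}\le FF_S$.

Write $F_\tau F_{S\setminus\tau}$ as a double integral, and split it according to which of the two integration variables is larger at each site outside $S$. This gives
$$F_\tau(x)F_{S\setminus\tau}(x)=\sum_{A:\,A\cap S=\tau}\ \int_{y\le x_{S^c}}(F_AF_{A^c})(x_S,y)\,dy .$$
When we sum over $\tau$, each unordered pair $\{A,A^c\}$ appears at most once, and both of its sets are nonempty. By (2), the total is at most
$$\int_{y\le x_{S^c}}(fF)(x_S,y)\,dy\le F(x)F_S(x).\qquad∎$$

### A.3 Prescribed tails

Write $\operatorname{osc}_Cy=\max_Cy-\min_Cy$. For $w\le x$ and $A\subset\mathcal D$, put
$$y=(x_A,w_{A^c}),\qquad y'=(w_A,x_{A^c}).$$
A set $C$ is *mixed* if it meets both $A$ and $A^c$. If $C$ is not mixed, then $\{y_C,y'_C\}=\{x_C,w_C\}$.

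**Lemma 1.** *Let $\mathcal C$ be a family of sets covering $\mathcal D$, with a connected overlap graph. Let $M$ be the largest of the numbers $w_j$, $j\in\mathcal D$, and $\min_Cx$, for mixed $C\in\mathcal C$. Then*
$$\sum_{C\in\mathcal C}(\operatorname{osc}_Cy+\operatorname{osc}_Cy'-\operatorname{osc}_Cx)\ge M-\min_{\mathcal D}w .$$

*Proof.* If $C$ is not mixed, its term equals $\operatorname{osc}_Cw$. If $C$ is mixed, its term equals
$$\min(\max_Cy,\max_Cy')-\min_Cw+\{\min_Cx-\max(\min_Cy,\min_Cy')\}.$$
The expression in braces is nonnegative. Both $y$ and $y'$ dominate $w$, and each agrees with $x$ somewhere on $C$. So the term is at least $\max(\max_Cw,\min_Cx)-\min_Cw$.

Each term thus bounds the length of an interval that contains all $w_j$, $j\in C$, and also contains $\min_Cx$ if $C$ is mixed. Overlapping sets give overlapping intervals, so the union of the intervals covers $[\min_{\mathcal D}w,M]$. ∎

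*Proof of Theorem 2.* (a) Taking $A=\mathcal D$ in the definition of $S(g)$ shows that $\int g\,d\nu<\infty$. For every sign pattern, the integral of $q$ over the negative coordinates is a finite constant. Hence (3) can be normalized, and $Y^+$ has the law stated after (3).

The density is positive, continuous and Markov on $\mathcal G$. When one coordinate stays bounded, $q$ decays exponentially in the negative parts of the others. Dominated convergence then shows that $F$ is regular.

Let $\varepsilon\le1/2$. Fix $x\in\mathbb R^D$ and $\emptyset\ne A\subsetneq\mathcal D$, and put $x_*=\min_jx_j^-$. Apply Lemma 1 to $x^-$, $w^-$ and the edges of $T$. Some edge is mixed, so $\min_jw_j^-\le x_*\le M$. Therefore
$$\frac{q(y)q(y')}{q(x)}\le\exp\Big(\varepsilon w_1^--\max_j|w_j^--x_*|\Big)\le e^{\varepsilon x_*}\prod_j\exp\Big(-\frac{|w_j^--x_*|}{2D}\Big).$$
Under $w\mapsto w^+$, the measure $\exp\{-|w^--x_*|/(2D)\}\,dw$ on $\mathbb R$ has an image bounded by Lebesgue measure plus a mass $4D$ at zero. It follows that
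$$\frac{F_A(x)F_{A^c}(x)}{f(x)}=\int_{w\le x}\frac{f(y)f(y')}{f(x)}\,dw\le\kappa(4D)^DS(g)\,e^{\varepsilon x_*}.$$

To bound $F$ from below, root $T$ at site $1$. Integrate $f$ over the vectors whose first coordinate is at most $x_*$ and whose coordinates decrease away from the root. This gives
$$F(x)\ge\kappa\,g(0)\,e^{\varepsilon x_*}/\varepsilon .$$
Hence (2) holds when $\varepsilon\le\min[1/2,\ g(0)/\{(8D)^DS(g)\}]$, and Proposition 1 applies.

(b) For a regular max-id distribution, (1) gives $F_AF_{A^c}\le Ff\le f$. This is because partitions of $A$ and of $A^c$ combine into partitions of $\mathcal D$, and all terms are nonnegative. So the supremum defining $S(g)$ is finite when $\nu$ is replaced by Lebesgue measure.

By the boundary condition, replacing $(x,w)$ by $(x\vee\mathbf 1,w\vee\mathbf 1)$ changes the ratio $g(y)g(y')/g(x)$ by a bounded factor. Under $w\mapsto w\vee\mathbf 1$, the image of $\nu$ on $[0,x]$ is at most $2^D$ times the image of Lebesgue measure on $[0,x\vee\mathbf 1]$. The $\nu$-integral at $x$ is thus bounded by a constant times the Lebesgue integral at $x\vee\mathbf 1$. ∎

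### A.4 Prescribed limits

Call a function *invariant* if it is unchanged when the same constant is added to all its arguments.

**Lemma 2.** *An extremal graphical model on a connected graph can be written as $\lambda(y)=e^{-y_1}\prod_C\lambda_C(y_C)$. The product is over the maximal cliques, and each $\lambda_C$ is positive, continuous and invariant.*

*Proof.* Let $\nabla h(y)=h(y+\mathbf 1)-h(y)$. For nonempty $S$, every continuous $k$ on $\mathbb R^S$ equals $\nabla K$ for some continuous $K$. To see this, fix $j\in S$ and write $k=k_++k_-$ with continuous $k_\pm$, where $k_+=0$ for $y_j\le0$ and $k_-=0$ for $y_j\ge1$. Then take
$$K(y)=\sum_{n\ge1}k_+(y-n\mathbf 1)-\sum_{n\ge0}k_-(y+n\mathbf 1).$$

Now $h=\log\lambda+y_1$ is invariant, and $h=\sum_Sh_S(y_S)$ is a sum over nonempty cliques. Process the cliques of size at least two in order of decreasing size.

When $S$ is reached, the terms already processed are annihilated by $\nabla$, and no other remaining clique contains $S$. Fixing the coordinates outside $S$ in $\nabla h=0$ writes $\nabla h_S$ as a sum of continuous functions of proper nonempty subsets of $S$. Write each of these as $\nabla K$, and move the functions $K$ from $h_S$ to the smaller cliques. Then $\nabla h_S=0$.

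At the end, $\sum_j\nabla h_j(y_j)=0$. So each $\nabla h_j$ is a constant $\gamma_j$, and $\sum_j\gamma_j=0$. By connectedness, $\sum_j\gamma_jy_j$ is a linear combination of increments along edges, and we move it to the edge terms.

All terms now have period one along the diagonal. Averaging over the shifts $t\mathbf 1$, $0\le t\le1$, makes them invariant and leaves $h$ unchanged. Finally, group them by maximal cliques. ∎

*Proof of Theorem 3.* Let $N$ be the number of maximal cliques, and put $c=1/(2N)$. For $y\in[0,\infty)^D$, define
$$\psi_C(y)=\min\Big\{\lambda_C(y_C),\ (\min_Cy)\,e^{-2\operatorname{osc}_Cy}\Big\}+e^{-c\min_Cy-2\operatorname{osc}_Cy},$$
and let $g(y)=e^{-y_1}\prod_C\psi_C(y)$. Then $g$ is positive, continuous and Markov on $\mathcal G$, and
$$e^{-c\min_Cy}\le\psi_C(y)\,e^{2\operatorname{osc}_Cy}\le1+\min_Cy. \tag{6}$$

*Step 1: $S(g)$ is finite.* Use the notation of Lemma 1, with $\mathcal C$ the family of maximal cliques. A clique that is not mixed contributes exactly $\psi_C(w)$ to the ratio $g(y)g(y')/g(x)$. For a mixed clique, the minima of $y$, $y'$ and $x$ over $C$ are all at most $M$. By (6) and Lemma 1,
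$$\frac{g(y)g(y')}{g(x)}\le(1+M)^{2N}\exp\Big\{NcM-w_1-2\big(M-\min_{\mathcal D}w\big)\Big\}\le(1+M)^{2N}e^{-M/2}.$$
As $M\ge\max_jw_j$, this is at most a constant times $\exp(-\max_jw_j/3)$, which is $\nu$-integrable. So Theorem 2(a) provides a regular Markov max-id distribution $F$ with density (3).

*Step 2: the limit.* Write $g=g_1+g_2$, where $g_1$ retains only the first summand of each $\psi_C$. Then $g_1$ vanishes on the boundary of the orthant, and $e^tg_1(y+t\mathbf 1)$ increases to $\lambda(y)$ as $t\to\infty$.

Every term of $g_2$ contains at least one second summand. Since $\sum_C\operatorname{osc}_Cy\ge\operatorname{osc}_{\mathcal D}y$ and $1+c\le2$, we obtain
$$g_2(y)\le2^N(1+\max y)^Ne^{-y_1-c\min y-2\operatorname{osc}_{\mathcal D}y}\le2^N(1+\max y)^Ne^{-(1+c)\max y}.$$
The $\nu$-integral of $g_2$ over $\{\max y>t\}$ is therefore $o(e^{-t})$. The description of $Y^+$ after (3) and monotone convergence now give
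$$1-F(z+t\mathbf 1)\sim\kappa e^{-t}V(z).$$
Take $t=\log(\kappa n)$. ∎

### A.5 Graphs of bounded degree

We remove one vertex at a time and restore its edges one by one. This telescoping device is due to Weitz (2006), who used it for decay of correlations. Here we apply it to the coefficients of formal power series.

*Proof of Theorem 4.* Let $\psi(t)=(1-t)^{-b}=\sum_kc_kt^k$. Put $s=\Delta$ in general and $s=1$ for trees, so that $bs<1$. Since $c_k\asymp(1+k)^{b-1}$, we have $c_{k-l}=O(c_k)$ for $l\le k/2$, and $\sum_{l\ge1}c_ll^{-1/s}<\infty$. Hence there is $K\ge3$ such that
$$\sum_{l=0}^kc_lc_{k-l}\{1\vee\min(l,k-l)\}^{-1/s}\le Kc_k,\qquad k\ge0. \tag{7}$$
Let $\varepsilon\le1/(4K^\Delta)$.

Write $P\preceq Q$ if $Q-P$ has nonnegative coefficients. Let $I_j$ be the linear map that replaces $x_j^n$ by $\varepsilon z_j^n/(\varepsilon+n)$. For $n,n'\ge1$,
$$\frac{\varepsilon}{\varepsilon+n}\cdot\frac{\varepsilon}{\varepsilon+n'}\le\frac{2\varepsilon}{\min(n,n')}\cdot\frac{\varepsilon}{\varepsilon+n+n'}. \tag{8}$$

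A *system* $W$ is a finite graph whose vertices may also carry loose edges $(j,v)$, each ending in its own formal variable $v$. Every vertex has at most $\Delta$ edges in total. In the tree case, we consider only forests with at most one loose edge per component. Define
$$Q_W=\Big(\prod_jI_j\Big)\Big[\prod_{ij\in E}\psi(x_ix_j)\prod_{(j,v)}\psi(x_jv)\Big].$$
This series has constant term one. For a loose edge $e=(j,v)$, put $m=Q_W/Q_{W-e}-1$.

*Step 1: $m$ is divisible by $v$, $m\succeq0$, and $m^2\preceq m$.* We use induction on the number of vertices. Let $W_0$ be obtained by deleting $j$ and all its edges. Add back the $r$ ordinary edges of $j$ one at a time, as loose edges at its neighbors. This produces systems $W_1,\dots,W_r$, and the induction hypothesis applies to $m_a=Q_{W_a}/Q_{W_{a-1}}-1$.

Set all the new variables equal to $x_j$, which preserves $\preceq$. Let
$$R=\prod_{(j,v')\ne e}\psi(x_jv')\prod_{a=1}^r(1+m_a).$$
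Then $Q_{W-e}=Q_{W_0}I_j[R]$ and $Q_W=Q_{W_0}I_j[\psi(x_jv)R]$. Therefore
$$m=\frac{L}{1+P},\qquad L=I_j[\{\psi(x_jv)-1\}R],\qquad P=I_j[R-1].$$
In particular, $m$ is divisible by $v$. We claim that
$$L(L+P)\preceq L/2 . \tag{9}$$

We have $L+P=I_j[\psi(x_jv)R-1]$. The series inside $I_j$, both here and in $L$, are divisible by $x_j$. So (8) applies to each pair of their monomials, with $x_j$-degrees $n,n'\ge1$.

The product $\psi(x_jv)R$ has at most $\Delta$ factors, and at most $s$ of them are of the form $\psi$. If these factors contribute degrees $k_\alpha$ and $k'_\alpha$ to the two monomials, then
$$\min(n,n')\ge\prod_\alpha\{1\vee\min(k_\alpha,k'_\alpha)\}^{1/s}.$$
We may thus sum factor by factor. For each $\psi$ we use (7), and for each remaining factor we use $(1+m_a)^2\preceq3(1+m_a)$. Every resulting monomial is divisible by $v$, so the factor attached to $e$ is bounded by $K\{\psi(x_jv)-1\}$. This gives $L(L+P)\preceq2\varepsilon K^\Delta L$, which proves (9).

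By (9), $m=(L-LP)\sum_{k\ge0}P^{2k}\succeq0$. From $L=m+mP$, we get first $m\preceq L$, and then $m\succeq L-LP\succeq L/2$. Finally, $m^2\preceq L^2\preceq L/2\preceq m$. This completes the induction.

*Step 2: max-infinite divisibility.* Let $W$ have no loose edges. The same decomposition gives $Q_W=Q_{W_0}(1+P)$, now with $R=\prod_a(1+m_a)$. Since $(R-1)^2\preceq3^\Delta(R-1)$, inequality (8) gives $P^2\preceq P/2$. Pairing consecutive terms of the logarithmic series shows that $\log(1+P)\succeq P/2\succeq0$. By induction,
$$\log Q_W=\sum_na_nz^n,\qquad a_n\ge0,$$
where $n$ ranges over nonzero multi-indices.

The function (4) is integrable. In general, this follows from $\psi(x_ix_j)\le(1-x_j)^{-b}$ and $b\Delta<1$. On trees, it follows by integrating out leaves successively. Thus $Q_W(\mathbf 1)<\infty$, all these nonnegative series converge on the unit cube, and
$$F^t(z)=\prod_jz_j^{\varepsilon t}\,\exp\Big\{t\sum_na_n(z^n-1)\Big\}.$$
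For each $t>0$, this is a compound Poisson mixture of the product distributions $\prod_jz_j^{\varepsilon t+n_j}$, of the type studied by Joe and Hu (1996). This proves (a).

*Step 3: dependence.* Take a path from $i$ to $k$, and remove its vertices in order, starting at $i$. Along the path, use the inequalities
$$\log(1+P)\succeq P/2,\qquad P\succeq I_j[m_a],\qquad m\succeq L/2,\qquad L\succeq b\,I_j[x_jvR].$$
They show that some $a_n$ with $n_i=n_k=1$ is bounded below by a positive constant depending only on $b$, $\varepsilon$ and the length of the path. Moreover,
$$\log\frac{\Pr(X_i\le z_i,X_k\le z_k)}{\Pr(X_i\le z_i)\Pr(X_k\le z_k)}=\sum_na_n(1-z_i^{n_i})(1-z_k^{n_k}).$$
So $X_i$ and $X_k$ are dependent, with a lower bound that is uniform in the graph.

For neighbors $i$ and $j$, we claim that the density of $(X_i,X_j)$ lies between two constant multiples of $(x_ix_j)^{\varepsilon-1}\psi(x_ix_j)$. On trees, this follows by integrating out leaves. In general, condition on all sites other than $i$, $j$ and their neighbors. Every remaining edge factor other than $\psi(x_ix_j)$ lies between $1$ and $(1-x_l)^{-b}$, for an unconditioned endpoint $l\notin\{i,j\}$. The claim follows because $b\Delta<1$.

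Consequently, $\Pr(X_i>1-t)\asymp t$ and $\Pr(X_i>1-t,X_j>1-t)\asymp t^{2-b}$. This proves (b).

*Step 4: the lattice.* Let $\Delta=2d$ and $\mu(dx)=\varepsilon x^{\varepsilon-1}dx$. For any values of the neighbors, the single-site conditional law has a $\mu$-density proportional to a function between $1$ and $(1-x)^{-b\Delta}$. Its total variation distance from $\mu$ is at most
$$\int_0^1\{(1-x)^{-b\Delta}-1\}\,\mu(dx)=O(\varepsilon).$$
For small $\varepsilon$, the total influence of the neighbors on a site is therefore less than one. By Dobrushin's theorem (Georgii, 2011, Chapter 8), there is a unique Gibbs measure. It is stationary and mixing, and it is the limit of the finite-volume distributions under any boundary condition.

The boundary condition $0$ gives (4) on boxes. Max-infinite divisibility is preserved under weak limits, so the field is max-id. The conditional densities on finite sets are positive, continuous, and bounded by $\prod_j\varepsilon x_j^{\varepsilon-1}(1-x_j)^{-b\Delta}$, which gives regularity. The bounds in Step 3 do not depend on the box, so they pass to the limit. ∎
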